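\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Acal{{\mathcal A}}
\def\Ocal{{\mathcal O}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\br{{\boldsymbol r}}
\def\Mb{\overline{\mathcal M}_{g,n}}
\def\Hb{\overline{\mathcal H}_{g,n}}
\def\Hr{\overline{\mathcal H}_{g,n}[{\boldsymbol r}]}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Discriminant and moduli of meromorphic forms]{Discriminant and moduli\\ of meromorphic forms with fixed residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korotkin and Zograf used the Bergman tau function to find the class of the divisor of 1-forms with prescribed nonzero residues and a multiple zero. We give a short proof of their formula, for all genera and all such residues, in which the tau function is replaced by the discriminant of the zero scheme of the form. The class of the discriminant comes from one exact sequence, and one local deformation shows that its divisor is reduced. The formula depends on the residues because a node with zero residue counts as a double zero.
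\end{abstract}
\maketitle

This note gives a new proof of the main result of Korotkin and Zograf \cite[Theorem~1]{KZ}, a formula for the class of the locus of Abelian differentials of the third kind with a multiple zero. Its prototype for holomorphic forms was also found by means of the tau function \cite{MRL}, and was later proved algebraically by Chen \cite{Ch} and by Zvonkine (see \cite[Section~1.6]{S}). Our argument is closest to that of Zvonkine, but we work with all zeros of the form at once, through the algebra of functions on its zero scheme. This removes the need for intersection theory and for a separate computation of each multiplicity. The methods are compared in Remark~\ref{history}.

First we fix the notation. All moduli spaces are stacks over $\C$. Let $n\geq 2$ and $2g-2+n>0$, and let $\br=(r_1,\dots,r_n)$ be nonzero complex numbers with sum zero. For $I\subset[n]=\{1,\dots,n\}$ put $r_I=\sum_{i\in I}r_i$. We write $\pi$ for the universal curve over $\Mb$ and for its base changes, $\omega$ for the relative dualizing sheaf, and $P=p_1+\ldots+p_n$ for the divisor of marked points. We use the following classes in $\Pic(\Mb)\otimes\Q$:
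\begin{itemize}
\item $\lambda=c_1(\pi_*\omega)$ and $\psi_i=c_1(p_i^*\omega)$;
\item $\delta_{irr}$, the divisor of curves with a nonseparating node;
\item $\delta_{j,I}=\delta_{g-j,[n]\setminus I}$, the divisor of curves with a node that cuts off a subcurve of genus $j$ carrying exactly the points $p_i$, $i\in I$ (it is zero if either side is unstable).
\end{itemize}
The total boundary class is $\delta=\delta_{irr}+\frac12\sum_{j=0}^g\sum_{I\subset[n]}\delta_{j,I}$.

Let $\Hr$ be the space of pairs $(C,v)$, where $C$ is a stable $n$-pointed curve of genus $g$ and $v\in H^0(C,\omega_C(P))$ has residue $r_i$ at $p_i$. On a connected curve any residues with sum zero are realized by a form with at most simple poles, and ${\rm pr}:\Hr\to\Mb$ is an affine bundle of rank $g$. In particular, $\Hr$ is smooth, and the preimage of each boundary divisor is reduced and irreducible. As in \cite{KZ}, we identify the rational Picard groups of the two spaces by the isomorphism ${\rm pr}^*$, and we use one symbol for a divisor, its preimage and their class.

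Our goal is to compute the class of $\delta_{deg}[\br]$, the closure in $\Hr$ of the set of pairs $(C,v)$ such that $C$ is smooth and $v$ has a multiple zero (see also Remark~\ref{closure}). The only relation on $\Mb$ that we need is Mumford's formula
\begin{equation}\label{Mum}
c_1\bigl(\pi_*(\omega^{2}(P))\bigr)=13\lambda+\sum_{i=1}^n\psi_i-\delta,
\end{equation}
see \cite{Mu} and \cite[Chapter~XIII, \S7]{ACG}.\footnote{It is often written as $\kappa_1=12\lambda+\sum\psi_i-\delta$, where $\kappa_1=\pi_*((K+P)^2)$ and $K=c_1(\omega)$. The two versions agree: by Grothendieck--Riemann--Roch the left side of \eqref{Mum} is $\lambda+\frac12\pi_*((2K+P)(K+P))$, and $P(K+P)=0$.}

Call $(C,v)$ \emph{admissible} if $v$, viewed as a meromorphic 1-form on the normalization of $C$, vanishes at no preimage of a node. Thus at each node either $v$ has nonzero residue, or it is holomorphic and nonzero on both branches. Admissible pairs form an open set $U\subset\Hr$ that contains all pairs with $C$ smooth.

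\begin{lemma}\label{open}
Each boundary divisor of $\Hr$ contains an admissible pair with exactly one node. Unless the divisor is $\delta_{j,I}$ with $r_I=0$, the pair can be chosen with nonzero residue at the node. In particular, the complement of $U$ has codimension at least $2$.
\end{lemma}

\begin{proof}
For $\delta_{irr}$, take a form with residues $r_1,\dots,r_n,1,-1$ on a smooth curve of genus $g-1$ and identify the last two poles. For $\delta_{j,I}$ with $r_I\neq0$, any pair with one node will do, since the residues at the node are $\pm r_I$. For $\delta_{j,I}$ with $r_I=0$, take nonzero forms on smooth curves of genera $j$ and $g-j$ with residues $(r_i)_{i\in I}$ and $(r_i)_{i\notin I}$. They exist because a side without marked points has positive genus. Join the two curves at points that are neither zeros nor poles.
\end{proof}

Hence $\Pic(\Hr)=\Pic(U)$, and we may work over $U$. Let $Z$ be the zero scheme of the tautological section $v$ of $\omega(P)$ on the universal curve over $U$. An admissible form does not vanish identically on any component of $C$, so $Z$ is a Cartier divisor, finite and flat over $U$ of degree $N=2g-2+n$. Therefore $\Acal=\pi_*\Ocal_Z$ is a locally free sheaf of algebras of rank $N$.

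\begin{definition}
The discriminant is the section of $(\det\Acal)^{-2}$ given in any local basis $e_1,\dots,e_N$ of $\Acal$ by
\[
\Delta=\det\bigl(\Tr(e_ae_b)\bigr)_{a,b=1}^N\cdot(e_1\wedge\ldots\wedge e_N)^{-2}.
\]
\end{definition}

This is the classical discriminant of a finite algebra. It commutes with base change and is multiplicative for direct products of algebras. For $\Ocal[x]/(f)$ with $f$ monic, in the basis $1,x,x^2,\dots$, it is the usual discriminant $\disc f$.

\begin{proposition}\label{class}
The line bundle $(\det\Acal)^{-2}$ has class $24\lambda+2\sum_{i=1}^n\psi_i-2\delta$.
\end{proposition}

\begin{proof}
Push forward the sequence $0\to\omega(P)^{-1}\xrightarrow{\,v\,}\Ocal\to\Ocal_Z\to0$. Since $\omega(P)$ is ample on the fibers and $Z$ is finite over $U$, we obtain
\begin{equation}\label{seq}
0\longrightarrow\Ocal_U\longrightarrow\Acal\longrightarrow R^1\pi_*(\omega(P)^{-1})\longrightarrow R^1\pi_*\Ocal\longrightarrow0.
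\end{equation}
By Serre duality the last two terms are dual to the vector bundles $\pi_*(\omega^2(P))$ and $\pi_*\omega$. So $-c_1(\Acal)=c_1(\pi_*(\omega^2(P)))-\lambda$, and it remains to apply \eqref{Mum}.
\end{proof}

\textbf{Local form of $\Delta$.} As a section of $\omega_C(P)$, an admissible form is nonzero at the marked points and at the nodes with nonzero residue. The fiber of $Z$ therefore consists of the ordinary zeros of $v$ and the nodes with zero residue. We deform $(C,v)$ near each of these points separately. The model for a zero is that of Kontsevich and Zorich \cite{KonZor}; the model for a node is the usual plumbing, which also appears in the proof of \cite[Lemma~4]{KZ}.

\begin{lemma}\label{local}
Let $(C,v)\in U$ have zeros of orders $m_1,\dots,m_k$ at smooth points of $C$, and $l$ nodes with zero residue. Then $(C,v)$ has a holomorphic deformation in $U$, over a neighborhood $S$ of the origin in $\C^{m_1}\times\ldots\times\C^{m_k}\times\C^l$, in which the nodes with nonzero residue persist and, up to an invertible factor,
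\begin{equation}\label{prod}
\Delta|_S=\disc f_1\cdots\disc f_k\cdot t_1\cdots t_l.
\end{equation}
Here $f_a$ is the monic polynomial of degree $m_a$ whose lower coefficients are the coordinates on $\C^{m_a}$, and $t_1,\dots,t_l$ are the coordinates on $\C^l$.
\end{lemma}

\begin{proof}
Near a zero of order $m$ choose a coordinate $x$ such that $v=x^m\,dx$. As a model, take the disc $|x|<2\varepsilon$ with the form $f(x)\,dx$, where $\varepsilon>0$ is small and fixed and $f=x^m+s_1x^{m-1}+\ldots+s_m$. The zero scheme of this form has algebra $\Ocal_S[x]/(f)$. For small $s_i$, on the rim $\varepsilon<|x|<2\varepsilon$ we have
\[
f(x)\,dx=\tilde x^m\,d\tilde x,\qquad
\tilde x=x\left(\frac{m+1}{x^{m+1}}\int_0^xf(u)\,du\right)^{1/(m+1)},
\]
where the root is the one close to $1$.

Near a node with zero residue choose coordinates $x$ and $y$ on the two branches such that $v=dx$ and $v=dy$ respectively. As a model, take the curve $\{xy=t,\ |x|,|y|<2\varepsilon\}$ with the form
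\[
d(x+y)=(x-y)\,\frac{dx}{x}.
\]
Since $dx/x=-dy/y$ generates $\omega$, the zero scheme is given by $x=y$. Its algebra is $\Ocal_S[x]/(x^2-t)$, with discriminant $4t$. On the rims $\varepsilon<|x|<2\varepsilon$ and $\varepsilon<|y|<2\varepsilon$ the form equals $d\tilde x$ and $d\tilde y$, where $\tilde x=x+t/x$ and $\tilde y=y+t/y$.

In both cases, for small values of the parameters, the maps $x\mapsto\tilde x$ and $y\mapsto\tilde y$ are close to the identity, so they embed the rims into $C$. They pull $v$ back to the model form. Around each point of the zero scheme, remove from $C$ the closed neighborhood bounded by the images of the inner circles of the rims, and attach the model by these embeddings. We obtain a holomorphic family of stable curves with forms whose central fiber is $(C,v)$. Nothing has changed outside the models. So the residues and the other nodes are preserved, and the algebra $\Acal$ of the family is the product of the algebras found above. This gives \eqref{prod}.
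\end{proof}

\textbf{The divisor of $\Delta$.} Both the multiplicities and the support of this divisor can be read from \eqref{prod}.

\begin{lemma}\label{divisor}
The divisor of $\Delta$ on $U$ is reduced. It is the sum of $\delta_{deg}[\br]$ and the distinct boundary divisors $\delta_{j,I}$ with $r_I=0$.
\end{lemma}

\begin{proof}
The discriminant of the general monic polynomial of degree $m$ equals $1$ for $m=1$ and is irreducible for $m\geq2$. The factors in \eqref{prod} involve disjoint sets of variables, so their product $F$ is a nonzero square-free polynomial. In particular, $\Delta\not\equiv0$, and the set $\{F=dF=0\}$ has codimension at least $2$ in $S$. Suppose that a multiple component of the divisor of $\Delta$ passes through $(C,v)$. In a local chart $\Delta$ is then divisible by the square of a function vanishing at $(C,v)$. Pulling back to $S$, we find that $h^2$ divides $F$ for a holomorphic germ $h$ with $h(0)=0$. Then $F$ and $dF$ vanish on the hypersurface $h=0$, a contradiction.

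At the origin of $S$, formula \eqref{prod} says that $\Delta(C,v)=0$ exactly when $v$ has a multiple zero or a node with zero residue. So the components of the divisor that do not lie in the boundary make up $\delta_{deg}[\br]$. If $r_I=0$, then by the residue theorem every pair in $\delta_{j,I}$ has a node with zero residue, and $\Delta$ vanishes on $\delta_{j,I}$. On any other boundary divisor Lemma~\ref{open} provides a pair whose only node has nonzero residue. Its deformation from Lemma~\ref{local} stays in that divisor, and $F\not\equiv0$, so $\Delta$ does not vanish identically there.
\end{proof}

Proposition~\ref{class} and Lemma~\ref{divisor} compute the same class. Therefore
\[
24\lambda+2\sum_{i=1}^n\psi_i-2\delta=\delta_{deg}[\br]+\frac12\sum_{j=0}^g\ \sum_{I:\ r_I=0}\delta_{j,I}
\]
on $U$, and by Lemma~\ref{open} on all of $\Hr$. We have proved

\begin{theorem}[Korotkin--Zograf]\label{main}
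For any nonzero complex numbers $r_1,\dots,r_n$ with sum zero,
\[
\delta_{deg}[\br]=24\lambda+2\sum_{i=1}^n\psi_i-2\delta_{irr}-\frac12\sum_{j=0}^g\sum_{I\subset[n]}\alpha_I\,\delta_{j,I}
\]
in $\Pic(\Mb)\otimes\Q$, where $\alpha_I=2$ if $r_I\neq0$ and $\alpha_I=3$ if $r_I=0$.
\end{theorem}

\begin{remark}\label{closure}
In \cite{KZ} the divisor $\delta_{deg}[\br]$ is described as the intersection of $\Hr$ with the degenerate locus in the vector bundle $\Hb=\pi_*(\omega(P))$. This intersection has to be taken over smooth curves and then closed up, as is done in \cite[Example~1]{KZ}: a divisor class on all of $\Hb$ would restrict to a class independent of $\br$. The result agrees with our definition, multiplicities included. Indeed, $\Delta$ is also defined for variable nonzero residues, a local equation of the degenerate locus divides it, and so by Lemma~\ref{divisor} the intersection is reduced.

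The jump of $\alpha_I$ can be seen in the node model. On $xy=t$ the form $(\rho+x-y)\,dx/x$ has algebra $\Ocal[x]/(x^2+\rho x-t)$, with discriminant $\rho^2+4t$. As the residue $\rho$ tends to $0$, the degenerate locus $t=-\rho^2/4$ falls onto the boundary $t=0$.
\end{remark}

In the simplest case the discriminant can be written down explicitly.

\smallskip
\emph{Example} (cf.\ \cite[Example~1]{KZ}). Let $g=0$ and $n=4$, with poles at $p,0,1,\infty$. Then
\[
v=\frac{-r_4z^2-\bigl(r_1+r_2+(r_2+r_3)p\bigr)z+r_2p}{z(z-1)(z-p)}\,dz,
\]
and the discriminant of the numerator is
\[
\bigl(r_1+r_2+(r_2+r_3)p\bigr)^2+4r_2r_4\,p.
\]
It is a section of $\Ocal(2)$ on $\overline{\mathcal M}_{0,4}=\mathbb P^1$, in agreement with $\deg(2\sum\psi_i-2\delta)=8-6$. Its values at $p=0$ and $p=1$ and its coefficient of $p^2$ are $(r_1+r_2)^2$, $(r_1+r_3)^2$ and $(r_1+r_4)^2$. So it vanishes at a boundary point exactly when the corresponding partial sum of residues does.

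\begin{remark}
The same proof covers holomorphic forms, that is, $n=0$ and $g\geq2$. Over the projectivized Hodge bundle $v$ is a section of $\omega\otimes\Ocal(1)$, which twists the term of rank $3g-3$ in \eqref{seq} by $\Ocal(-1)$. Every separating node has zero residue. With $\xi=c_1(\Ocal(1))$ we recover the formula of \cite{MRL}:
\[
\delta_{deg}=24\lambda+(6g-6)\xi-2\delta_{irr}-3\sum_{j=1}^{[g/2]}\delta_j.
\]
\end{remark}

\begin{remark}\label{history}
The proof in \cite{KZ} rests on an expression for the tau function through theta functions and prime forms, its modular transformation law, and four asymptotic computations. We use none of these, and we obtain no information about the tau function itself. In exchange we use Mumford's formula, as Chen and Zvonkine do.

Zvonkine's method, developed in \cite{S} and \cite{KSZ}, marks an extra point and requires the form and then its derivative to vanish there. In \cite{KZ} it is sketched for $g=1$, $n=2$, and Sauvaget is credited with the observation that the methods of \cite{S} should apply in general. The class in Proposition~\ref{class} is the class $2\kappa_1$ which that method produces. There, however, one has to list the components of a cycle of codimension~$2$, find the multiplicity of each, and push each forward. Here these steps are replaced by the fact that the polynomial \eqref{prod} is square-free. We do not even need to know what a general point of $\delta_{deg}[\br]$ looks like.

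Chen \cite{Ch} treats the holomorphic case with test curves and a blow-up of the separating nodes. The collision of two zeros at such a node is used both there and in \cite{KZ}. For an algebraic computation in the case of $k$-differentials see also the appendix of \cite{GK}.
\end{remark}

\end{document}
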